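\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Ample canonical heights on minimal varieties]
{Ample canonical heights on minimal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation and Conventions}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Shibata conjectured that the rational points at which the lower ample canonical height of an endomorphism $f$ vanishes are not Zariski dense. We prove this, for points of bounded degree, on smooth minimal varieties of any dimension, except possibly when the dynamical degree $\delta_f$ is an algebraic unit of degree at least three and $\delta_f^{-1}$ is an eigenvalue of $f^*$ on the N\'eron--Severi group. There is no exception if the generic Iitaka fibre has no Calabi--Yau factor of dimension at least three. The main step shows that an automorphism of a Calabi--Yau manifold whose dynamical degree differs from that of its inverse splits off an abelian variety on a generically finite cover.
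\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The canonical height of a polarized endomorphism has finitely many zeros over each number field. Shibata \cite{Shi19} proposed the following extension to arbitrary endomorphisms. Let $X$ be a smooth projective variety over $\Qb$, let $h_X\ge1$ be an ample height, and let $f$ be an endomorphism with first dynamical degree $\delta_f>1$. Let $l_f\ge 0$ be the least integer such that $h_X(f^n(x))=O(\delta_f^nn^{l_f})$ for each $x\in X(\Qb)$. The \emph{lower ample canonical height} is
$$\underline h_f(x)=\liminf_{n\to\infty}\frac{h_X(f^n(x))}{\delta_f^nn^{l_f}}.$$
For a number field $K$ over which $X$ and $f$ are defined and an integer $e\ge1$, put
$$Z_f(K,e)=\{x\in X(\Qb)\mid [K(x):K]\le e,\ \underline h_f(x)=0\}.$$

\begin{conj}[{\cite[Conjecture 1.3]{Shi19}}]\label{conj}
For every such $K$, the set $Z_f(K,1)$ lies in an $f$-invariant proper closed subset of $X$.
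\end{conj}

Since $f$ maps $Z_f(K,e)$ into itself, the point is non-density. The main theorem of \cite{Shi19} establishes Conjecture \ref{conj} for numerically polarized endomorphisms, automorphisms in Picard number at most two, abelian varieties, and surfaces.

We treat minimal varieties of arbitrary dimension and Kodaira dimension. Let $\lambda_i(f)$ be the $i$-th dynamical degree and put $\mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f)$, so that $\mu_1(f)=\delta_f$. By a theorem of Xie, each $\mu_i(f)$ is an eigenvalue of $f^*$ on $N^1(X)_{\mathbb R}$; see \cite[Theorem 2.2]{SXY25}.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety over $\Qb$ with $K_X$ semiample, and let $f$ be an endomorphism with $\delta_f>1$. Assume one of the following.
\begin{itemize}
\item[(a)] $\mu_i(f)\ne\delta_f^{-1}$ for all $i$. This holds if $\delta_f^{-1}$ is not an eigenvalue of $f^*$ on $N^1(X)_{\mathbb R}$.
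\item[(b)] $[\mathbb Q(\delta_f):\mathbb Q]\le2$.
\item[(c)] The Beauville--Bogomolov decomposition of the geometric generic fibre of the Iitaka fibration has only abelian and hyperk\"ahler factors.
\end{itemize}
Then $Z_f(K,e)$ is not dense for any $K$ and $e$. In particular, Conjecture \ref{conj} holds for $f$.
\end{thm}

By the abundance theorem \cite{OAI26a}, the assumption on $K_X$ is equivalent to nefness. Theorem \ref{main} covers all endomorphisms of such an $X$ if $\rho(X)\le3$ or $\kappa(X)\ge\dim X-2$ (Corollary \ref{cor1}).

The proof has a geometric and an arithmetic part. The geometric part (Theorem \ref{split}) says that an endomorphism of a manifold with numerically trivial canonical class is, up to iteration and a generically finite cover, the product of an endomorphism of an abelian variety and an automorphism $g_0$ with $\delta_{g_0}=\delta_{g_0^{-1}}$. To prove it we measure, by a number $\tau(L)$, how large a multiple of a polarization $L$ must be added to the cotangent sheaf to make it pseudo-effective. Let $D$ be a nef eigendivisor. On an irreducible Calabi--Yau or symplectic factor, the dynamics makes $\tau(L)^2$ comparable to $\hat c_2\cdot L^{d-2}/L^d$ along the ray $L=aD+A$. The latter is a rational function of $a$ which tends to zero. Hence $\tau(aD+A)=O(a^{-1/2})$, and the exponent $1/2$ compares the dynamical degrees of the map and its inverse.

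In the arithmetic part, the zeros of $\underline h_f$ are mapped to preperiodic points in a family of quotients. A $p$-adic argument on $X$ bounds their periods uniformly in the family.

\begin{rem}\label{rem}
We do not prove Conjecture \ref{conj} in full. For minimal varieties the open case is that where $\delta_f$ is a unit of degree at least three, $\delta_f^{-1}$ is one of the $\mu_i(f)$, and a Calabi--Yau factor of dimension at least three is present. Cases (a) and (c) of Theorem \ref{main} use no abundance statement. Case (b) uses the semiampleness theorem of the preprint \cite{OAI26b}.
\end{rem}

After \cite{Shi19}, Matsuzawa \cite{Mat20b} proved Conjecture \ref{conj} for varieties of Fano type. Matsuzawa, Meng, Shibata and Zhang \cite{MMSZ23} studied the sAND conjecture, which concerns the subset of $Z_f(K,e)$ where the arithmetic degree is less than $\delta_f$. They proved it for abelian and hyperk\"ahler varieties, among others, and for quasi-projective abelian fibrations assuming uniform boundedness of torsion. The weaker Kawaguchi--Silverman conjecture, which concerns one dense orbit, was proved for hyperk\"ahler manifolds by Lesieutre and Satriano \cite{LS21}, and when $\lambda_1(f)>\lambda_2(f)$ by Song, Xie and Yang \cite{SXY25}.

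Several of our ideas come from earlier work. On a single abelian or hyperk\"ahler variety our height arguments are those of \cite{KS16b,Shi19,LS21}. Uniform $p$-adic bounds for periods appear in \cite{BGT15}. The passage from pseudo-effectivity of the cotangent sheaf to a bound for $c_2$ is modelled on H\"oring--Peternell \cite{HP19}; we need a version that is uniform in the polarization. The jet count along the diagonal is standard, and a related estimate in positive characteristic occurs in \cite{OAI26a}. Our use of the Hodge index theorem follows Dinh--Sibony \cite{DS04}, and our use of lengths of extremal rays follows Shokurov and Birkar \cite{Bir11}.

Section \ref{sec2} contains preliminaries. Section \ref{sec3} proves the estimate for $\tau$, and Section \ref{sec4} deduces the splitting theorem. Theorem \ref{main} is proved in Section \ref{sec5} and applied in Section \ref{sec6}.

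\begin{notation}\leavevmode
\begin{itemize}
\item Ground fields are algebraically closed of characteristic zero. An \emph{endomorphism} is a surjective self-morphism. A \emph{pseudo-automorphism} is a birational self-map which is an isomorphism in codimension one.
\item For products of $k$ divisor classes on a $d$-fold, $\equiv$ means equality of the intersection numbers with all products of $d-k$ divisor classes.
\item The numerical dimension of a nef class $D$ is $\nu(D)$. A prime divisor $E$ is \emph{$D$-vertical} if $\nu(D|_E)<\nu(D)$.
\item $N_\sigma$ is the negative part in Nakayama's decomposition \cite{Nak04}. Projective bundles parametrize quotient lines.
\end{itemize}
\end{notation}

\section{Basic results on degrees and orbits}\label{sec2}

Let $f$ be an endomorphism of a smooth projective variety $X$ of dimension $d$. Let $j_f+1$ be the largest size of a Jordan block of $f^*$ on $N^1(X)_{\mathbb C}$ whose eigenvalue has modulus $\delta_f$. As $f^*$ preserves the nef cone, we have
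$$(f^n)^*H\cdot H^{d-1}\asymp\|(f^n)^*\|\asymp\delta_f^nn^{j_f}$$
for $H$ ample. We call $(\delta_f,j_f)$ the \emph{growth type} of $f$.

A product map has the growth type of one of its factors. The growth type is unchanged by an equivariant generically finite dominant rational map. Indeed, on the graph the two polarizations are nef and big, so each is dominated by a multiple of the other.

We also use the product formula \cite{DN11}. With log-concavity of the dynamical degrees, it shows that the $\mu_i$ are unchanged by such maps. It also shows that the $\mu_i$ of an equivariant quotient of $f$ occur among the $\mu_i(f)$, as do those of the generic fibre of a fibration with trivial action on the base.

\begin{lem}\label{growth}
Assume $\delta=\delta_f>1$ and put $j=j_f$.
\begin{itemize}
\item[(i)] The limit $\Pi_f=\lim_n\frac1n\sum_{k=1}^n\delta^{-k}k^{-j}(f^k)^*$ exists and sends ample classes to non-zero nef classes. Its image is $(f^*-\delta)^jN_\delta$, where $N_\delta$ is the generalized eigenspace of $\delta$. In particular $f^*\Pi_f=\delta\Pi_f$.
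\item[(ii)] Over $\Qb$ we have $l_f\le j$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the Jordan form, $\Pi_f$ is the projection to $N_\delta$ followed by $(f^*-\delta)^j/(j!\,\delta^j)$. The estimate above gives $\Pi_fH\cdot H^{d-1}>0$.

(ii) Let $\mathbf h$ be the vector of heights of an ample basis of $N^1(X)_{\mathbb R}$. Then $\mathbf h\circ f=M\mathbf h+O(\sqrt{h_X})$ for a matrix $M$ with $\|M^n\|\asymp\delta^nn^j$. By \cite[Theorem 1.4]{Mat20a}, $h_X(f^k(x))=O((\delta+\varepsilon)^k)$ for every $\varepsilon>0$. Choose $\delta+\varepsilon<\delta^2$ and iterate the recursion. This gives $\mathbf h(f^n(x))=O(\delta^nn^j)$.
\end{proof}

\begin{lem}\label{hodge}
Let $\Theta$ be a product of $k\le d-2$ nef classes, let $N$ be nef with $N\Theta\not\equiv0$, and let $Z$ be a divisor class with $ZN\Theta\equiv0$. Then $Z^2\Theta H^{d-k-2}\le0$ for $H$ ample. If equality holds, then $Z\Theta\equiv cN\Theta$ for some $c\in\mathbb R$.
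\end{lem}

\begin{proof}
Put $m=d-k-2$. For ample $H_1,\dots,H_m$, the form $q(x,y)=xy\Theta H_1\cdots H_m$ has exactly one positive eigenvalue, by the Hodge index theorem and continuity. We have $q(N,N)\ge0$, $N\notin\ker q$ and $q(Z,N)=0$. So $q(Z,Z)\le0$, with equality only if $Z\in\mathbb RN+\ker q$.

The number $q(Z,Z)$ is multilinear and non-positive in the ample classes $H_i$. If it vanishes for one choice, it therefore vanishes for all. In that case the ratio
$$(Z\Theta H_0\cdots H_m)/(N\Theta H_0\cdots H_m)$$
is independent of the ample class $H_0$. Being symmetric, it is constant.
\end{proof}

\begin{lem}[cf.~\cite{BGT15}]\label{arc}
Let $f$ be \'etale and defined over a number field $K$, and let $e\ge1$. There is $N\ge1$ with the following property. If $[K(x):K]\le e$ and $V\subset X$ is closed, then $\{n\ge1\mid f^{Nn}(x)\in V\}$ is finite or equal to $\mathbb Z_{\ge1}$.
\end{lem}

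\begin{proof}
Choose a place $v\mid p$ at which $X$ has a smooth projective model $\mathcal X$ on which $f$ is \'etale. Let $R$ be the ring of integers of the compositum of the finitely many extensions of $K_v$ of degree at most $e$. Choose $N_0$ such that $f^{N_0}$ is idempotent on the finite set $\mathcal X(R/p^4)$. Then $y=f^{N_0}(x)$ is fixed by $f^{N_0}$ modulo $p^4$.

Take \'etale coordinates $z$ centred at $y$ and put $z=p^2w$. In the coordinates $w$, the map $f^{N_0}$ is given by convergent power series over $R$ which are linear and invertible modulo $p^2$. So $f^N$ is the identity modulo $p^2$ for $N=N_0\,|\mathrm{GL}_d(R/p^2)|$. By \cite[Theorem 1]{Poo14}, the map $n\mapsto f^{Nn}(x)$, $n\ge1$, extends to a power series converging on $\mathbb Z_p$. Strassman's theorem, applied to equations of $V$, finishes the proof.
\end{proof}

\section{Irreducible Calabi--Yau and symplectic varieties}\label{sec3}

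Here we work over $\mathbb C$. By \cite[Theorem 1.5]{HP19}, a projective klt variety with numerically trivial canonical class has a quasi-\'etale cover which is a product of an abelian variety and of irreducible Calabi--Yau or irreducible symplectic varieties. We call the latter factors \emph{irreducible $K$-trivial}. Such a variety $Y$ has canonical singularities, $K_Y\sim0$ and $H^1(Y,\cO_Y)=0$. The notion is defined through reflexive forms on quasi-\'etale covers, so it passes to a small $\mathbb Q$-factorialization.

\begin{thm}\label{rigid}
Let $g$ be a pseudo-automorphism of a $\mathbb Q$-factorial irreducible $K$-trivial variety $Y$. Let $D\not\equiv0$ be a nef $\mathbb R$-divisor with $g^*D\equiv\delta D$ and $\delta>1$. If no $g$-periodic prime divisor is $D$-vertical, then $\delta_{g^{-1}}\ge\delta$.
\end{thm}

Here $\delta_{g^{-1}}$ is the spectral radius of $(g^{-1})^*$ on $N^1(Y)_{\mathbb R}$. On surfaces $\delta_{g^{-1}}=\delta_g\ge\delta$, so we assume $d=\dim Y\ge3$. Let $\Omega_m$ be the $m$-th reflexive symmetric power of the cotangent sheaf, and let $R_m$ be its rank. For $L$ ample, put $\deg_LG=G\cdot L^{d-1}/L^d$.

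For a big $\mathbb Q$-divisor $L$, let $\tau(L)$ be the infimum of the rational $t>0$ such that
$$H^0(Y,\Omega_m\otimes\cO(mtL))\ne0$$
for some $m>0$ with $mtL$ Cartier. Multiplication of sections shows that $\tau(L')\le\tau(L)$ when $L'-L$ is big. Also $\tau(cL)=\tau(L)/c$. So $\tau$ extends to a continuous function on the big cone, decreasing for the pseudo-effective order. Clearly $\tau(g^*L)=\tau(L)$.

We use the following known results.
\begin{itemize}
\item[(F1)] Each $\Omega_m$ is slope stable for every polarization \cite[Section 11]{GGK19}.
\item[(F2)] $\Omega_1$ is not pseudo-effective, that is, $\tau>0$ (\cite{HP19}, \cite[Theorem 1.2]{Gac22}).
\item[(F3)] A torsion-free quotient of $\Omega_m$ has pseudo-effective first Chern class. This is \cite{CP19}, applied on a resolution of $Y$.
\item[(F4)] If $G$ lies in the closed movable cone, then $d(\deg_LG)L-G$ is pseudo-effective. This is Siu's inequality \cite[Theorem 2.2.15]{Laz04}, applied after resolving base loci.
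\item[(F5)] Let $\pi\colon P\to\Gamma$ be a projective bundle over a smooth projective curve, $\Theta$ an effective $\mathbb Q$-divisor on $P$, and $N$ a line bundle with $N-\Theta$ ample. Then $\pi_*(\omega_{P/\Gamma}\otimes N\otimes\cJ(\Theta))$ has degree at least zero \cite[Theorem 21.1]{HPS18}.
\end{itemize}
Here $\cJ$ denotes a multiplier ideal; its standard properties are in \cite[Chapter 9]{Laz04}.

Outside a closed subset of codimension at least three, $Y$ is the coarse space of a smooth Deligne--Mumford stack $\mathcal Y$, isomorphic to $Y$ over $Y_\reg$. The orbifold class $\hat c_2$ is a multilinear form on $N^1(Y)_{\mathbb R}$; see \cite[Section 3]{GKPT19}. Put
$$\beta(L)=\hat c_2\cdot L^{d-2}/L^d.$$

The next two lemmas are homogeneous in $L$. In their proofs we replace $L$ by a large multiple $\cO(1)$ and put $v=L^d$. We cut out a flag
$$Y=Y_d\supset\dots\supset Y_2=S\supset Y_1=\Gamma$$
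by very general members of $|L|$. All $\Omega_m|_{Y_i}$ are then reflexive. By the Mehta--Ramanathan theorem $\Omega_1|_\Gamma$ is semistable of degree zero, and so are its symmetric powers.

Let $\mathcal E$ be $\Omega_m$ or its dual. Semistability gives $h^0(\Gamma,\mathcal E(k))\le R_m(kv+1)$ for $k\ge0$, and there are no sections for $k<0$. By the restriction sequences, $h^0(Y_i,\mathcal E(k))=0$ for $k<0$ and
\begin{equation}\label{h0}
h^0(Y_i,\mathcal E(k))\le R_m\bigl(vk^i/i!+O((k+1)^{i-1})\bigr)\qquad(k\ge0),
\end{equation}
uniformly in $m$.

\begin{lem}\label{diag}
For every ample $\mathbb Q$-divisor $L$ we have $\tau(L)\le4(L^d)^{-1/d}$.
\end{lem}

\begin{proof}
Filter $H^0(Y\times Y,kL\boxtimes kL)$ by the order of vanishing along the diagonal. This space has dimension $(1+o(1))(vk^d/d!)^2$, and its $m$-th graded piece embeds in $H^0(Y,\Omega_m(2k))$. Fix $0<c<1/2$. By \eqref{h0}, the pieces with $m\le cv^{1/d}k$ have total dimension at most $((2c)^d+o(1))(vk^d/d!)^2$. For large $k$, some piece with $m>cv^{1/d}k$ is therefore non-zero. Thus $\tau(L)\le2/(cv^{1/d})$.
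\end{proof}

We say that a rational number $\sigma\ge\tau(L)$ is a \emph{slope bound} for $L$ if there is an open set $U\subset Y_\reg$, with complement of codimension at least two, having the following property. For every non-constant map $\gamma\colon C\to\mathcal Y$ from a smooth projective curve whose image meets $U$, the Harder--Narasimhan slopes of $\gamma^*\Omega_{\mathcal Y}$ have absolute value at most $\sigma\deg\gamma^*L$.

\begin{lem}\label{chern}
If $\sigma$ is a slope bound for an ample $\mathbb Q$-divisor $L$, then
$$c_d\,\tau(L)^d/\sigma^{d-2}\le\beta(L)\le\tbinom{d+1}2\sigma^2,$$
where $c_d>0$ depends only on $d$.
\end{lem}

\begin{proof}
The surface $S$ lies in the orbifold locus, and $S\setminus U$ is finite. Take a normal finite cover $\hat S\to S$ which maps to $\mathcal Y$, and let $\hat\Omega$ be the pull-back of $\Omega_{\mathcal Y}$. The twisted bundles $\hat\Omega\langle\sigma L\rangle$ and $\hat\Omega^\vee\langle\sigma L\rangle$ are nef. The inequality $c_2\le c_1^2$ for the first of them is the upper bound.

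For the lower bound put
$$u_i(k)=h^0(Y_i,\Omega_m(k))-h^1(Y_i,\Omega_m(k))\qquad(i\ge2).$$
By reflexivity, $u_i(k)=0$ for $k\ll0$. For $i\ge3$ the restriction sequence gives $u_i(k)-u_i(k-1)\ge u_{i-1}(k)$. Hence
\begin{equation}\label{sum}
h^0(Y,\Omega_m(k))\ge\sum_{r\le k}\binom{k-r+d-3}{d-3}u_2(r).
\end{equation}

Let $m$ be large. The sheaf $\Omega_m|_S$ is a direct summand of the push-forward of $\Sym^m\hat\Omega$. Serre duality on $\hat S$ and Fujita vanishing on $\mathbb P(\hat\Omega^\vee)$ therefore give $u_2(r)=0$ for all $r\le-2\sigma m$.

For $|r|\le2\sigma m$ we use the orbifold Riemann--Roch theorem \cite{Bla96}, whose local corrections are $O(R_m)$. We have
$$\mathrm{ch}_2(\Sym^m\hat\Omega)=-R_m\frac{m(m+d)}{d(d+1)}\,c_2(\hat\Omega).$$
Writing $b=\beta(L)/(d(d+1))$, we obtain
$$\chi(S,\Omega_m(r))=R_mv\,(r^2/2-bm^2)+O(R_mm).$$
Duality and \eqref{h0} give $h^2(S,\Omega_m(r))\le R_mv\min(r,0)^2/2+O(R_mm)$. Consequently
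$$u_2(r)\ge R_mv\bigl(\max(r,0)^2/2-bm^2\bigr)-O(R_mm).$$

Put $t=\tau(L)/2$ and $k=\lfloor tm\rfloor$. The left side of \eqref{sum} is zero. Dividing by $R_mvm^d$ and letting $m\to\infty$, we get
$$\int_0^t(t-y)^{d-3}\,\frac{y^2}2\,dy\le b\int_{-2\sigma}^t(t-y)^{d-3}\,dy.$$
Since $t\le\sigma$, this is the lower bound.
\end{proof}

We now use the hypotheses of Theorem \ref{rigid}. Since $g^*$ preserves volumes, $D$ is not big. So $\nu=\nu(D)$ satisfies $1\le\nu\le d-1$. Fix an ample divisor $A$ and put $L_a=aD+A$ for $a\ge1$.

In the next two lemmas $L$ is any $\mathbb Q$-divisor such that $L-L_a$ and $L_a+A-L$ are nef. All constants are independent of $a$ and $L$. We have $L^d\asymp a^\nu$, so $\tau(L)\to0$ as $a\to\infty$ by Lemma \ref{diag}. As $L-aD$ stays in a compact set of ample classes, there is an integer $C_0\ge2$ such that $C_0L-(g^{\pm1})^*L$ is always ample.

\begin{lem}\label{div}\leavevmode
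\begin{itemize}
\item[(i)] For each $k\ge1$ there is $c(k)>0$ such that $\deg_LG\ge c(k)$ for every Weil divisor $G$ whose class is non-zero, pseudo-effective and fixed by $(g^k)^*$.
\item[(ii)] There is $C_1$ such that $\tau(L)\le C_1\deg_LE$ for every prime divisor $E$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\ell(G)=G\cdot D^\nu\cdot A^{d-\nu-1}$. Let $G$ be a pseudo-effective real class fixed by $(g^k)^*$ with $\ell(G)=0$. The components of $N_\sigma(G)$ are periodic and $D$-vertical, so there are none. Thus $G$ lies in the closed movable cone. Since $\deg_{L_a}G=O(1/a)$, letting $a\to\infty$ in (F4) shows that $CD-G$ is pseudo-effective for some $C$. Applying $(g^{-kn})^*$ and letting $n\to\infty$, we find $G\equiv0$.

So $\ell$ is positive on the non-zero invariant pseudo-effective classes. By compactness, it is bounded below by a positive constant on those which lie in the lattice of Weil divisor classes. Finally $G\cdot L^{d-1}\ge a^\nu\ell(G)$ and $L^d\asymp a^\nu$.

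(ii) Let $p$ and $q=g\circ p$ resolve $g$. Let $\tilde E$ be the common strict transform of $E$ under $q$ and of $g^*E$ under $p$. By the negativity lemma, $q^*q_*p^*L-p^*L$ is effective and exceptional, so it does not contain $\tilde E$. Hence $(C_0q^*L-p^*L)|_{\tilde E}$ is pseudo-effective, and
\begin{equation}\label{degg}
\deg_Lg^*E\le C_0^{d-1}\deg_LE.
\end{equation}

Let $\rho=\rho(Y)$. If $E$ has period at most $\rho$, use (i) and $\tau(L)\le\tau(A)$. Otherwise $E,g^*E,\dots,(g^\rho)^*E$ are distinct. The characteristic polynomial of $g^*$ then gives non-zero effective divisors $G_1\equiv G_2$ with no common component. By \eqref{degg}, $\deg_LG_i\le C\deg_LE$ with $C$ independent of $E$.

As $H^1(Y,\cO_Y)=0$, a multiple of $G_1-G_2$ is the divisor of a non-constant function $\varphi$. So the class of $G_1+G_2$ is movable, and $d\varphi/\varphi$ is a non-zero $1$-form with poles bounded by $G_1+G_2$. By (F4), $\tau(L)\le d\deg_L(G_1+G_2)$.
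\end{proof}

\begin{lem}\label{slope}
There is $C_2$ such that, for all large $a$, the divisor $L$ has a slope bound $\sigma\le C_2\tau(L)$.
\end{lem}

\begin{proof}
Put $e=8d^2$ and $R=R_e$. Choose a rational $t$ with $\tau(L)<t\le2\tau(L)$. Take $m>e$ so divisible that $mtL$ and $mt(C_0L-g^*L)$ are free Cartier divisors and the spaces
$$V_n=H^0(Y,\Omega_m\otimes\cO(mC_0^ntL))\qquad(n\ge0)$$
are non-zero. Let $\pi\colon P\to Y_\reg$ be the projectivized cotangent bundle, with tautological class $\xi$. Let $\mathfrak b_n\subset\cO_P$ be the base ideal of $V_n$, and put $\cJ_n=\cJ(\mathfrak b_n^{e/m})$. Multiplication by sections of the two free divisors gives
\begin{equation}\label{incl}
\cJ_n\subset\cJ_{n+1},\qquad g^*\cJ_n\subset\cJ_{n+1}.
\end{equation}
The second inclusion holds over the locus where $g$ is an isomorphism.

\smallskip\noindent\textbf{Step 1.} \emph{For some $n<R$, the ideal $\cJ_n$ is trivial over the generic point of $Y$.}

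Let $J_n\subset\Omega_e$ be the saturated subsheaf determined by $\pi_*(\cO_P(e)\otimes\cJ_n)$. On the generic fibre $\mathbb P^{d-1}$, the sheaf $\cJ_n(e)$ is $0$-regular by Nadel vanishing. So $J_n\ne0$. By \eqref{incl} there is $n<R$ with $J_n=J_{n+1}$, and then $g^*J_n=J_n$. Put $s=C_0^nt$.

Let $\Theta$ be $e/m$ times the divisor of a general element of $V_n$. Then $\cJ(\Theta)=\cJ_n$ and $\Theta\sim_{\mathbb Q}e\xi+es\,\pi^*L$. Let $\Gamma$ be a general complete intersection curve for a large multiple of $L$. We may assume that $\Omega_1|_\Gamma$ is semistable, that $sL\cdot\Gamma\ge1$, and that $\cJ(\Theta|_{P_\Gamma})=\cJ_n\cO_{P_\Gamma}$. Put
$$J'=\pi_*\bigl(\cO_{P_\Gamma}(e)\otimes\cJ(\Theta|_{P_\Gamma})\bigr).$$
This is a subsheaf of $J_n|_\Gamma$ of the same rank.

On $P_\Gamma$ the class $\xi$ is nef and $\omega_{P_\Gamma/\Gamma}=\cO(-d)$. Choose a line bundle $M$ on $\Gamma$ with $esL\cdot\Gamma<\deg M\le2esL\cdot\Gamma$. Then (F5) applies to $\cO(e+d)\otimes\pi^*M$ and gives
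\begin{equation}\label{degJ}
\deg J'\ge-2Res\,L\cdot\Gamma.
\end{equation}
Hence $\deg_L(-c_1(J_n))\le2Res$, which tends to zero as $a\to\infty$. The class $-c_1(J_n)$ is invariant, and it is pseudo-effective by (F3). For large $a$ it is zero by Lemma \ref{div}(i). By (F1), $J_n=\Omega_e$, which proves the claim.

\smallskip\noindent\textbf{Step 2.} \emph{For some bounded $n'$, the ideal $\cJ_{n'}$ is trivial over the generic point of every prime divisor.}

Call a prime divisor $E$ \emph{bad} if $\cJ_n$ is non-trivial over its generic point. The torsion sheaf $\Omega_e|_\Gamma/J'$ is non-zero at each point where $\Gamma$ meets a bad divisor. By \eqref{degJ},
$$\sum_{E\ \mathrm{bad}}\deg_LE\le2Res\le4ReC_0^R\,\tau(L).$$
By Lemma \ref{div}(ii), the number of bad divisors is at most a constant $k$. By Lemma \ref{div}(i), for large $a$ none of them has period at most $k$. So for every prime divisor $E$, one of $E,g(E),\dots,g^k(E)$ is not bad. By \eqref{incl} we may take $n'=n+k$.

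\smallskip\noindent\textbf{Step 3.} Put $s'=C_0^{n'}t$. The ideal $\cJ_{n'}$ is trivial over an open set $U$ whose complement has codimension at least two. As $\dim P<2d$, the ideal $\mathfrak b_{n'}$ has order less than $2dm/e=m/(4d)$ at every point over $U$.

Let $\gamma\colon C\to\mathcal Y$ meet $U$, and let $-x$ be the smallest slope of $\mathcal V=\gamma^*\Omega_{\mathcal Y}$. Since $\deg\mathcal V=0$, the largest slope is at most $(d-1)x$. Suppose $x>0$. After a finite cover of $C$, there is a quotient line bundle $\mathcal V\to Q$ with $-x\le\deg Q\le-3x/4$. It defines a lift $\tilde\gamma\colon C\to\mathcal P=\mathbb P(\Omega_{\mathcal Y})$. The bundle $\tilde\gamma^*\Omega_{\mathcal P}$ is an extension of $\ker(\mathcal V\to Q)\otimes Q^{-1}$ by $\mathcal V$. Its slopes are therefore at most $dx$.

Elements of $V_{n'}$ extend to sections on $\mathcal P$. One of them has multiplicity $i<m/(4d)$ at a general point of $\tilde\gamma(C)$. Its $i$-jet along $\tilde\gamma$ is a non-zero section of
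$$\Sym^i(\tilde\gamma^*\Omega_{\mathcal P})\otimes Q^m\otimes\gamma^*\cO(ms'L).$$
Thus $0\le idx-3mx/4+ms'\deg\gamma^*L$, whence $x\le2s'\deg\gamma^*L$. So $\sigma=2ds'$ is a slope bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Apply Lemmas \ref{chern} and \ref{slope}, and let $L$ tend to $L_a$. We get $\beta(L_a)\asymp\tau(L_a)^2$ for large $a$. By Lemma \ref{diag}, $\beta(L_a)\to0$. But $\beta(L_a)$ is a rational function of $a$, so it is $O(1/a)$. Hence $\tau(L_a)=O(a^{-1/2})$.

Take $r>\delta_{g^{-1}}$ and $a=(\delta r)^n$. The class $(g^{-n})^*L_a=r^nD+(g^{-n})^*A$ is dominated by $Cr^nA$, with $C$ independent of $n$. Therefore
$$0<\frac{\tau(A)}{Cr^n}\le\tau\bigl((g^{-n})^*L_a\bigr)=\tau(L_a)=O\bigl((\delta r)^{-n/2}\bigr).$$
This forces $r\ge\delta$.
\end{proof}

\section{Varieties with numerically trivial canonical class}\label{sec4}

This section proves the following splitting theorem.

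\begin{thm}\label{split}
Let $g$ be an endomorphism of a smooth projective variety $F$ with $K_F\equiv0$. After replacing $g$ by an iterate, there is an equivariant generically finite dominant rational map
$$(A\times F_0,\ g_A\times g_0)\dashrightarrow(F,g)$$
with the following properties.
\begin{itemize}
\item $A$ is an abelian variety and $g_A$ is an endomorphism.
\item $F_0$ is smooth and projective with $K_{F_0}\equiv0$ and $H^1(F_0,\cO)=0$.
\item $g_0$ is an automorphism with $\delta_{g_0}=\delta_{g_0^{-1}}$.
\end{itemize}
Either factor may be a point.
\end{thm}

By spreading out and specializing, it suffices to work over $\mathbb C$. We begin with two standard facts.

\begin{lem}\label{prod}\leavevmode
\begin{itemize}
\item[(i)] Let $Y'$ be a product of an abelian variety and irreducible $K$-trivial varieties. Every pseudo-automorphism of $Y'$ has an iterate which is a product of pseudo-automorphisms of the factors.
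\item[(ii)] An endomorphism of $F$ lifts to a product map on an \'etale cover $A_1\times F_1$, with $A_1$ abelian and $F_1$ simply connected. The map on $F_1$ is an automorphism.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $A$ be the abelian factor and $r$ the number of other factors. By (F1) and the K\"unneth formula, $\End(T_{Y'})=M_{\dim A}(\mathbb C)\times\mathbb C^r$. An iterate fixes the central idempotents of this algebra. It thus preserves each summand of $T_{Y'}$, and so descends along each projection.

(ii) By \cite{Bea83}, $F$ has such a cover, say of degree $n$. The intersection of all subgroups of $\pi_1(F)$ of index at most $n$ has finite index, and every endomorphism of $\pi_1(F)$ maps it into itself. So the endomorphism lifts to the corresponding cover $A_1\times F_1$. The lift is \'etale and descends to $A_1$. On the fibres it gives a connected family of automorphisms of $F_1$. This family is constant because $H^0(F_1,T_{F_1})=0$.
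\end{proof}

\begin{lem}\label{mmp}
Let $g$ be an automorphism of $F$, and let $D\not\equiv0$ be nef with $g^*D\equiv\delta D$ and $\delta>1$. The set $\Sigma$ of periodic $D$-vertical prime divisors is finite. There is a birational contraction $F\dashrightarrow Y$ which contracts exactly the members of $\Sigma$. The variety $Y$ is $\mathbb Q$-factorial and canonical with $K_Y\equiv0$, and $D$ and its image $D_Y$ have the same pull-back to a common resolution.
\end{lem}

\begin{proof}
Put $d=\dim F$. Write $D\equiv\sum t_iW_i$ with $W_i$ Cartier and with $t_i$ linearly independent over $\mathbb Q$. Choose a very ample $H$ with all $H\pm W_i$ very ample.

\smallskip\noindent\textbf{Step 1.} For $k<\nu(D)\le d-1$, let $\Sigma_k$ consist of the $E\in\Sigma$ with $\nu(D|_E)=k$. Put $q_k(x,y)=xyD^kH^{d-k-2}$. Let $Z\ne0$ be an effective real combination of members of $\Sigma_k$. The non-zero classes $ZD^k$ and $D^{k+1}$ are not proportional, since an iterate of $g^*$ acts on them with different eigenvalues. By Lemma \ref{hodge}, $q_k(Z,Z)<0$.

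The matrix of $q_k$ on $\Sigma_k$ has non-negative off-diagonal entries, so it is negative definite. Hence $\Sigma$ is finite. Moreover the inverse of the matrix of $-q_k$ has non-negative entries.

Put $B=H+b\sum_{E\in\Sigma}E$ for an integer $b>0$. Suppose $a\ge0$ and
$$aD+B\equiv G+\sum_{E\in\Sigma}(b-x_E)E,$$
where $G$ is effective and contains no member of $\Sigma$. For $E\in\Sigma_k$ we have $q_k(D,E)=0$, and therefore
$$q_k(H,E)+\sum_{E'\in\Sigma}x_{E'}\,q_k(E',E)=q_k(G,E)\ge0.$$
For $E'\in\Sigma_{k'}$, the number $q_k(E',E)$ is zero if $k'<k$ and non-negative if $k'>k$. Descending induction on $k$ now bounds all $x_E$ from above, independently of $a$ and $b$. We fix $b$ larger than this bound. Then, for every $a\ge0$, the components of $N_\sigma(aD+B)$ are exactly the members of $\Sigma$.

\smallskip\noindent\textbf{Step 2.} Choose $\varepsilon>0$ such that $\varepsilon B$ and all $\varepsilon(B\pm W_i)$ are represented by klt boundaries. Choose $a$ such that $ay>2d/\varepsilon$ for every positive $y$ in the finite set
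$$\Bigl\{\sum t_in_i\Bigm| n_i\in\mathbb Z,\ |n_i|\le2d/\varepsilon\Bigr\}.$$
Run an $(aD+B)$-MMP with scaling. It terminates by \cite{BCHM10}, since $K_F\equiv0$ and $aD+B$ is big. We claim that each step is trivial for all the $W_i$.

Assume this for the previous steps. Then the $W_i$ are still Cartier, $D$ is still nef, and the chosen boundaries are still klt. Let $C$ be a curve of least degree in the next extremal ray. Then $B\cdot C<0$. The bound on lengths of extremal rays \cite{Kaw91} gives
$$B\cdot C\ge-2d/\varepsilon,\qquad(B\pm W_i)\cdot C\ge-2d/\varepsilon.$$
So $|W_i\cdot C|\le2d/\varepsilon$. Since $(aD+B)\cdot C<0$, the choice of $a$ forces $D\cdot C=0$. By the independence of the $t_i$, all $W_i\cdot C$ vanish, as claimed.

The program contracts exactly the components of $N_\sigma(aD+B)$, and it is crepant for $K_F$. Its output is the required $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
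We use induction on $\dim F$. By Lemma \ref{prod}(ii), we may assume that $F$ is simply connected and $g$ is an automorphism. If $\delta_g=\delta_{g^{-1}}$, we are done. Otherwise it suffices to cover $F$ equivariantly by $A\times F_0$, where $\dim A>0$ and $g_0$ is an automorphism of a smooth $F_0$ with $K_{F_0}\equiv0$. This assertion is symmetric in $g$ and $g^{-1}$, so assume $\delta=\delta_g>\delta_{g^{-1}}$.

\smallskip\noindent\textbf{Step 1.} Take a nef $D\not\equiv0$ with $g^*D\equiv\delta D$, and let $Y$ and $\Sigma$ be as in Lemma \ref{mmp}. Then $g$ is a pseudo-automorphism of $Y$. Take a quasi-\'etale cover $Y'=A\times\prod Y_i$ of $Y$ with each $Y_i$ irreducible $K$-trivial. As $\pi_1(Y_\reg)$ is finitely generated, an iterate of $g$ lifts to $Y'$. By Lemma \ref{prod}(i), we may assume that the lift is $g_A\times\prod g_i$. We replace each $Y_i$ by a small $\mathbb Q$-factorialization.

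Since $H^1(Y_i,\cO)=0$, the pull-back of $D_Y$ is a sum of pull-backs of nef classes $D_A$ and $D_i$ from the factors. They satisfy $g_i^*D_i\equiv\delta D_i$.

Suppose $D_i\not\equiv0$. Numerical dimensions add on products. So a periodic $D_i$-vertical divisor on $Y_i$ would give a member of $\Sigma$ which survives on $Y$, and there is none. Theorem \ref{rigid} now gives $\delta\le\delta_{g_i^{-1}}\le\delta_{g^{-1}}$, a contradiction. Hence $D$ comes from $A$, and in particular $\dim A>0$.

\smallskip\noindent\textbf{Step 2.} The normalization of $F$ in $\mathbb C(Y')$ is \'etale outside the union of $\Sigma$, by purity. Let $F'$ be an equivariant resolution of it which is an isomorphism over the smooth locus. The projection to $A$ is a morphism $\alpha\colon F'\to A$, and $D$ pulls back to $\alpha^*D_A$.

On a subvariety of $F'$ which dominates $A$, this class has numerical dimension $\nu(D)$. So no subvariety lying over a member of $\Sigma$ dominates $A$. Consequently a general fibre $F_1$ of $\alpha$ is smooth with $K_{F_1}\equiv0$. It is birational to $\prod Y_i$, so $H^1(F_1,\cO)=0$.

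Let $\eta$ be the generic point of $A$. The birational minimal varieties $F'_\eta$ and $F_1\times\eta$ are isomorphic in codimension one. Moreover $\Pic(F_1\times\eta)=\Pic(F_1)$. Thus an ample divisor on $F'_\eta$ corresponds to a divisor $G$ on $F_1$, and
$$F'_\eta\cong F_0\times\eta,\qquad F_0=\operatorname{Proj}\bigoplus_{n\ge0}H^0(F_1,nG).$$
This trivializes $\alpha$ over a dense open subset of $A$, compatibly with the birational product structure. In particular $F_0$ is smooth with $K_{F_0}\equiv0$. The lift of $g$ to $F'$ maps fibres of $\alpha$ isomorphically to fibres. Therefore $\prod g_i$ induces an automorphism $g_0$ of $F_0$.
\end{proof}

\section{Fibre spaces}\label{sec5}

We prove Theorem \ref{main} in a slightly more general form.

\begin{thm}\label{fam}
Let $f$ be an \'etale endomorphism of a smooth projective variety $X$ over $\Qb$ with $\delta_f>1$. Let $\iota\colon X\to B$ be a surjective morphism of projective varieties with connected fibres and $\iota\circ f=\iota$. Suppose that its geometric generic fibre $F$ has $K_F\equiv0$. If {\rm(a)} or {\rm(b)} of Theorem \ref{main} holds, or if $F$ is as in {\rm(c)}, then $Z_f(K,e)$ is not dense for any $K$ and $e$.
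\end{thm}

Let $\Bbbk$ be an algebraic closure of $\Qb(B)$. Any finite collection of data over $\Bbbk$ spreads out over a variety $T$ which is generically finite over $B$. We shrink $T$ freely, and a subscript $t$ denotes the fibre over $t\in T(\Qb)$.

\begin{lem}\label{quot}
Let $g$ be an endomorphism of growth type $(\delta,j)$, with $\delta>1$, of a smooth projective variety $P$ over $\Bbbk$. Assume one of the following.
\begin{itemize}
\item[(1)] $P$ is abelian.
\item[(2)] $P$ is hyperk\"ahler.
\item[(3)] $K_P\equiv0$, $H^1(P,\cO)=0$, $g$ is an automorphism with $\delta_{g^{-1}}=\delta$, and $\delta$ is a quadratic number with conjugate $\delta^{-1}$.
\end{itemize}
Then there are an equivariant surjective morphism $\theta\colon(P,g)\to(Q,\bar g)$ with $\bar g$ of infinite order, and a closed set $V\subsetneq P$, with the following property. Let $y\in P_t(\Qb)$. If $g^n(y)\notin V_t$ for infinitely many $n$ and
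\begin{equation}\label{small}
\liminf_{n\to\infty}\frac{h_{P_t}(g^n(y))}{\delta^nn^j}=0,
\end{equation}
then $\theta(y)$ is preperiodic.
\end{lem}

\begin{proof}
\emph{Case} (1). Let $\varphi$ be the linear part of $g$, and let $m\in\mathbb Z[z]$ be its minimal polynomial. The degree of $(g^n)^*H$ is comparable to the square of the norm of $\varphi^n$ on $H^1$. So $m$ has a root $\lambda$ with $|\lambda|^2=\delta$ whose multiplicity $r$ satisfies $2(r-1)=j$. Let $p$ be the minimal polynomial of $\lambda$. Put $\psi=(m/p)(\varphi)\ne0$ and
$$Q=\psi(P),\quad\bar g=\varphi|_Q,\quad\theta(y)=\psi(g(y)-y),\quad V=\varnothing.$$
Then $\theta\circ g=\bar g\circ\theta$ and $p(\bar g)=0$. As $|\lambda|>1$, the map $\bar g$ has infinite order and $\bar g-1$ is an isogeny. So $\theta$ is surjective.

Suppose that $\theta(y)$ is not torsion, and put $z=g(y)-y$. The minimal polynomial of $z\in P_t(\Qb)\otimes\mathbb Q$ under $\varphi$ divides $m$ but not $m/p$. It is therefore divisible by $p^r$. The N\'eron--Tate form is positive definite on the finite-dimensional space $\mathbb R[\varphi]z$, so
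$$\hat h(\varphi^nz)\ge c\,|\lambda|^{2n}n^{2(r-1)}=c\,\delta^nn^j$$
for some $c>0$ and all large $n$. Since $\varphi^nz=g(g^ny)-g^ny$, this contradicts \eqref{small}. Hence $\theta(y)$ is torsion, and so it is preperiodic.

\emph{Cases} (2) \emph{and} (3). Here $g$ is an automorphism and $\Pic(P)_{\mathbb R}=N^1(P)_{\mathbb R}$. For ample classes $H^\pm$ put $D^\pm=\Pi_{g^{\pm1}}H^\pm$. We first find an equivariant $\theta$ such that
\begin{equation}\label{decomp}
D^++D^-\sim_{\mathbb R}\theta^*H_Q+E,\qquad H_Q\text{ ample},\quad E\ge0.
\end{equation}

In case (2), the nef classes $D^\pm$ are not proportional. Their sum has positive Beauville--Bogomolov square, so it is big. We take $\theta=\mathrm{id}$.

In case (3), Lemma \ref{growth}(i) shows that the images of $\Pi_g$ and $\Pi_{g^{-1}}$ are Galois conjugate. Their sum is thus a rational subspace, and the classes $D^++D^-$ fill an open subset of it. Choose $D^++D^-$ rational. By \cite[Corollary 1.2]{OAI26b}, a nef $\mathbb Q$-divisor on a projective klt variety with $K\equiv0$ is numerically equivalent to a semiample one. So $D^++D^-$ defines a contraction $\theta$, and \eqref{decomp} holds with $E=0$. The contracted curves are those on which both $D^+$ and $D^-$ vanish, so $g$ descends to $Q$. The induced map has infinite order, because $(g^n)^*(D^++D^-)$ is unbounded.

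In both cases let $V$ be the support of $E$. Let $\mathbf h$ be the vector of heights on $P_t$ of a basis of $N_\delta$. Then $\mathbf h\circ g=M\mathbf h+O(1)$ with $\sum\|M^{-n}\|<\infty$. As in \cite{KS16b}, the limit of $M^{-n}\mathbf h\circ g^n$ defines heights $\hat h_G=h_G+O(1)$. They are linear in $G\in N_\delta$ and satisfy $\hat h_G\circ g=\hat h_{g^*G}$. Choose $G\in N_\delta$ with $(g^*-\delta)^jG=D^+$. Then
$$\hat h_G(g^n(y))=\binom nj\delta^{n-j}\,\hat h_{D^+}(y)+o(\delta^nn^j).$$
By \eqref{small}, $\hat h_{D^+}(y)=0$. So $h_{D^+}$ is bounded on the orbit of $y$. So is $h_{D^-}$, because $h_{D^-}\circ g=\delta_{g^{-1}}^{-1}h_{D^-}+O(1)$ and $\delta_{g^{-1}}>1$. By \eqref{decomp}, the heights of the points $\bar g^n(\theta(y))$ with $g^n(y)\notin V_t$ are bounded. Two of these points coincide by Northcott's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fam}]
Let $(\delta,j)$ be the growth type of $f$. By Lemma \ref{growth}(ii), every $x\in Z_f(K,e)$ satisfies $\liminf h_X(f^n(x))/(\delta^nn^j)=0$. Since $h_X\circ f\le Ch_X$, this remains true when $n$ runs over the multiples of a fixed integer. So we may replace $f$ by an iterate at any time.

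\smallskip\noindent\textbf{Step 1.} \emph{The map induced on $F$ has growth type $(\delta,j)$.}

It suffices to show that $D=\Pi_fH$ is not numerically trivial on $F$. Let $G$ be the pull-back of an ample divisor on $B$, and note that $\dim B<\dim X$. If $D|_F\equiv0$, there is a least $k$ with $1\le k\le\dim B$ and $DG^k\equiv0$. Since $D$ is nef, Lemma \ref{hodge} shows that the non-zero classes $DG^{k-1}$ and $G^k$ are proportional. This is impossible, because $f^*$ multiplies them by $\delta$ and $1$.

\smallskip\noindent\textbf{Step 2.} \emph{An equivariant generically finite cover of $F$ has a factor $(P,g)$ of growth type $(\delta,j)$ to which Lemma \ref{quot} applies.}

In case (c) this follows from Lemma \ref{prod}. In the other cases apply Theorem \ref{split}. If $g_A$ has growth type $(\delta,j)$, take $P=A$. Otherwise $g_0$ has this growth type and $\delta_{g_0^{-1}}=\delta$. Then $\mu_{\dim F_0}(g_0)=\delta^{-1}$, which (a) excludes. Under (b), $\delta$ is then a quadratic unit. After squaring $f$ its conjugate is $\delta^{-1}$, and we take $P=F_0$.

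\smallskip\noindent\textbf{Step 3.} Spread out $P$, $Q$ and $V$ to $\mathcal P$, $\mathcal Q$ and $\mathcal V$ over $T$. Let $\pi\colon X'\to X$ be the normalization of $X$ in the function field of the spread-out cover. Then $f$ lifts to an endomorphism $f'$ of $X'$. There is a dominant rational map $\phi\colon X'\dashrightarrow\mathcal P$ with $\phi\circ f'=g\circ\phi$.

Choose a dense open $U\subset X$ such that $\phi$ restricts to a morphism from $U'=\pi^{-1}(U)$ to $\mathcal P\setminus\mathcal V$. For the height attached to an embedding of $\mathcal P$ we have $h_{\mathcal P}\circ\phi\le Ch_X\circ\pi$ on $U'$. Put $\Phi=\theta\circ\phi\colon U'\to\mathcal Q$.

Take $N$ as in Lemma \ref{arc}. Let $x\in Z_f(K,e)$, and suppose that $z=f^N(x)$ lies in $U$. By that lemma, $f^{Nn}(z)\in U$ for all large $n$. Choose $z'\in\pi^{-1}(z)$ and put $y=\phi(z')$. For large $n$ we have $g^{Nn}(y)=\phi(f'^{Nn}(z'))$. So $y$ satisfies the hypotheses of Lemma \ref{quot}, and $\theta(y)$ is preperiodic.

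Let $w$ be any point of the $\bar g^N$-cycle into which $\theta(y)$ falls. The set $\pi(\Phi^{-1}(w))$ is closed in $U$ and contains $f^{Nn}(z)$ for infinitely many $n$. By Lemma \ref{arc} it contains $z$. Thus the whole cycle lies in $\Phi(\pi^{-1}(z))$, and its length is at most $\deg\pi$. We conclude that
$$f^N(Z_f(K,e))\subset(X\setminus U)\cup\pi\Bigl(\Phi^{-1}\bigl(\Fix(\bar g^{\,N(\deg\pi)!})\bigr)\Bigr).$$
The right side is not dense, because $\Phi$ is dominant and $\bar g$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\kappa(X)\ge0$, the endomorphism $f$ is \'etale. By \cite[Theorem A]{NZ09}, an iterate $f^N$ acts trivially on the base of the Iitaka fibration. The generic fibre has torsion canonical class, and $Z_f(K,e)\subset Z_{f^N}(K,e)$. Now apply Theorem \ref{fam} to $f^N$.
\end{proof}

\section{Applications}\label{sec6}

We first record two situations in which no condition on $f$ is needed.

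\begin{cor}\label{cor1}
Let $X$ be a smooth projective variety over $\Qb$ with $K_X$ nef. If $\rho(X)\le3$ or $\kappa(X)\ge\dim X-2$, then Conjecture \ref{conj} holds for every endomorphism $f$ of $X$ with $\delta_f>1$.
\end{cor}

\begin{proof}
The divisor $K_X$ is semiample by \cite{OAI26a}. If $\kappa(X)\ge\dim X-2$, then (c) holds. Suppose $\rho(X)\le3$ and that (b) fails. Then the characteristic polynomial of $f^*$ is an irreducible cubic. If $\delta_f^{-1}$ were a root, inversion would permute the three roots, and one of them would be $\pm1$. So (a) holds.
\end{proof}

In particular, Conjecture \ref{conj} holds on Calabi--Yau manifolds of any dimension with $\rho\le3$. For threefolds, \cite[Theorem 4.5]{Shi19} had deduced from semiampleness the positivity of $\underline h_f$ on dense orbits.

\begin{cor}\label{cor2}
Let $X$ and $f$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] The sAND conjecture holds for $f$: for all $K$ and $e$, the points of degree at most $e$ over $K$ with $\lim h_X(f^n(x))^{1/n}<\delta_f$ are not dense.
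\item[(ii)] If $x$ has a dense orbit, then $h_X(f^n(x))\asymp\delta_f^nn^{l_f}$.
\item[(iii)] Let $g$ be another endomorphism of $X$ as in Theorem \ref{main}, with $(\delta_g,l_g)=(\delta_f,l_f)$. If $x$ has a dense $f$-orbit and $y$ has a dense $g$-orbit, then
$$\{(n,m)\mid f^n(x)=g^m(y)\}$$
is a finite union of sets $\{(kn+i,kn+i')\mid n\ge0\}$ with $k,i,i'\ge0$.
\end{itemize}
\end{cor}

\begin{proof}
The points in (i) lie in $Z_f(K,e)$. If $x\in X(K)$ and $\underline h_f(x)=0$, then the orbit of $x$ lies in $Z_f(K,1)$, which gives (ii). For \'etale maps, (iii) is deduced from (ii) in \cite[Section 8]{Shi19}.
\end{proof}

\end{document}
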